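\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\cO{\mathcal O}
\def\d{\delta}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fd{\mathfrak d}
\def\so{\mathfrak{so}}
\def\be{\mathbf e}
\def\Lie{\operatorname{Lie}}

\begin{document}
\title[Structure groups]{Structure groups of the arithmetic Levi-Civita connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium's arithmetic version of the fundamental theorem of Riemannian geometry produces a unique metric and torsion free tuple of Frobenius lifts on the $p$-adic completion of $GL_n$. We ask for which subgroups of $GL_n$ the theorem remains true. For proportional metrics, in every dimension and at every odd prime, the only irreducible ones are $GL_n$ and, under explicit conditions on the metrics, the conformal and special orthogonal groups. For arbitrary positive definite metrics over a totally real field we settle the question for all connected groups of similitudes defined over that field. In particular only the first entry of Berger's list survives in arithmetic.
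\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim of the paper}
In concrete terms, this paper decides whether a certain system of equations for Frobenius lifts can be solved on a given subgroup $H\subset GL_n$. In the language of arithmetic differential geometry \cite{foundations}, it asks when the structure group of the Levi-Civita connection reduces to $H$. The classical counterpart of the question is answered by Berger's classification of holonomy groups \cite{Berger}.

The first main result of Buium \cite{LC} has two parts. One is the existence and uniqueness of the connection on $H=GL_n$ \cite[Theorems 2.10, 2.15]{LC}. The other \cite[Theorem 2.20]{LC} treats $n=2$ and scalar metrics $d_1\cdot 1_2$, $d_2\cdot 1_2$. It says that the connection exists on the conformal group, that it exists on $SO_2$ exactly when the Fermat quotients of $d_1,d_2$ vanish, and that it exists on no proper connected subgroup of the conformal group if $d_1=d_2$ is an integer other than $\pm1$.

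Buium and Miller \cite{BM1,BM2} extended the first part to ramified rings, higher Frobenius lifts and prescribed torsion. Their existence theorem is again for $GL_n$ and odd $p$. Subgroups preserved by the arithmetic Chern connection were studied by Buium and Dupuy \cite{BD}. For the Levi-Civita connection we know of no earlier classification of subgroups when $n\geq 3$.

\subsection{Organization of the paper}
All statements are collected in Section 2 and proved in Section 3. A short Appendix compares them with the classical theory.

\subsection{Main results}
We prove the following, for all $n\geq 2$ and all odd $p$.

1) An existence and uniqueness theorem, with necessary and sufficient conditions, for irreducible groups and proportional metrics; see Theorem \ref{irr}.

2) The same for definite metrics, with no irreducibility or smoothness assumption. It covers all connected groups over the field of definition if the metrics are scalar, and all such groups of similitudes if the metrics are arbitrary; see Theorem \ref{definite}.

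3) The extension of Buium's minimality statement to all dimensions and all scalars with non-zero Fermat quotient, and the failure of his compatibility with complex structures when $n>2$; see Theorem \ref{scalar} and Proposition \ref{complex}.

We also show that the theorem on $GL_n$ fails for $p=2$ and for $p$ dividing the determinant of a metric, and that new groups appear when irreducibility and definiteness are both dropped. We do not classify the groups in that last situation. We also do not know whether proportionality of the metrics is automatic in 1) when $H\neq GL_n$.

\subsection{General conventions and notation}
Throughout, $n\geq2$ and $\cO$ is a complete discrete valuation ring with maximal ideal generated by the prime $p$, perfect residue field $k$ and fraction field $K$. The prime is odd except in Proposition \ref{bad}. The Frobenius lift of $\cO$ is $\phi$, and $\d a=(\phi(a)-a^p)/p$. A hat denotes $p$-adic completion and a bar denotes reduction mod $p$.

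The maps $\phi,\d$ act on matrices entry by entry. We write $a\circ b$ for the entrywise product and $a^{(m)}$ for the entrywise power. The standard basis of column vectors is $e_1,\dots,e_n$, and $\be=\sum e_i$. We put $u\wedge v=uv^t-vu^t$. The symbol $\perp$ always refers to the pairing $u^tv$.

A {\it metric} is a symmetric matrix $q\in GL_n(\cO)$. We denote by $CO(q)$ the identity component of its group scheme of similitudes. This is smooth, with generic fiber $\mathbb G_m\cdot SO(q)$. For $q=1_n$ we write $CO_n$ and $SO_n$. A {\it subgroup} of $GL_n$ over $\cO$ means a flat closed subgroup scheme.

\section{Connections}

\subsection{Levi-Civita connections on subgroups}
Fix metrics $q_1,\dots,q_n$ and let $x$ be the matrix of coordinates on $GL_n$.

\begin{definition}
A {\it Levi-Civita connection on a subgroup $H$} is an $n$-tuple of Frobenius lifts $\phi_i$ on $\cO(\widehat H)$, extending $\phi$, such that the matrices $\Phi_i=\phi_i(x)$ satisfy, for all $i,j$,
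\begin{align}
\Phi_i^t\,\phi(q_i)\,\Phi_i&=(x^tq_ix)^{(p)},\label{M}\\
\phi(q_i)(\Phi_i-x^{(p)})e_j&=\phi(q_j)(\Phi_j-x^{(p)})e_i.\label{T}
\end{align}
\end{definition}

These are the metric and torsion free conditions of \cite{LC}. We shall use the following result \cite[Theorem 2.15]{LC}.

\begin{theorem}[Buium]\label{buium}
There is a unique Levi-Civita connection on $GL_n$.
\end{theorem}

The global version \cite[Theorem 2.10]{LC} is the case where the $q_i$ are Galois conjugates of one matrix over a number field. For a matrix over $\mathbb Q$ all the $q_i$ are equal.

\subsection{Irreducible groups}
Call the tuple $(q_i)$ {\it conformal} if $q_i=d_iq$ for a metric $q$ and units $d_i\in\cO^\times$. We always normalize $q$ so that one of its entries is $1$. Call a subgroup $H$ {\it irreducible} if it is smooth with connected fibers and $\Lie\overline H$ acts absolutely irreducibly on $k^n$.

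\begin{theorem}\label{irr}
Let $(q_i)=(d_iq)$ be conformal and let $H$ be irreducible. A Levi-Civita connection on $H$ exists if and only if one of the following holds:

1) $H=GL_n$;

2) $H=CO(q)$ and $\d q=0$;

3) $H=SO(q)$, $\d q=0$, and $\d d_1=\dots=\d d_n=0$.

\noindent When it exists it is unique.
\end{theorem}

A connected absolutely irreducible linear group over a number field gives an irreducible subgroup at all but finitely many primes. For a rational matrix, $\d q=0$ means that all entries of $q$ lie in $\{0,1,-1\}$.

\subsection{Definite metrics}
Let $F\subset\mathbb R$ be a finite Galois extension of $\mathbb Q$, and let $\cO$ be the completion of its ring of integers at an odd unramified prime.

\begin{theorem}\label{definite}
Let the metrics $q_1,\dots,q_n$ have entries in $F$ and be positive definite. Let $H$ be the closure over $\cO$ of a connected algebraic subgroup of $GL_n$ defined over $F$. Assume either that all $q_i$ are scalar, or that $H\subset CO(q_i)$ for all $i$. A Levi-Civita connection on $H$ exists if and only if $q_i=d_i\cdot1_n$ for all $i$ and one of the following holds:

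1) $H=GL_n$ or $H=CO_n$;

2) all $d_i=1$, and $H$ is $SO_n$ or a subtorus (possibly trivial) of the diagonal torus.

\noindent When it exists it is unique.
\end{theorem}

\subsection{Scalar metrics and complex structures}
Let $\cO$ be arbitrary again. The case $n=2$, $d\in\mathbb Z$ of the next theorem gives assertion 3 of \cite[Theorem 2.20]{LC}.

\begin{theorem}\label{scalar}
Let $q_1=\dots=q_n=d\cdot1_n$ with $\d d\neq0$. Then $CO_n$ carries a Levi-Civita connection, and it is contained in every subgroup that carries one.
\end{theorem}

The group $CO_2$ is also the centralizer of a complex structure. This description does not lead to a generalization. Call a subgroup isomorphic to $SL_2$ in the geometric special fiber of $SO(q)$ {\it standard} if it acts by a direct sum of trivial and natural two-dimensional representations.

\begin{proposition}\label{complex}
Let $(q_i)=(d_iq)$ be conformal, let $n\geq4$, and let $J\in GL_n(\cO)$ satisfy $J^2=-1$ and $J^tqJ=q$. Let $H$ be a smooth subgroup centralizing $J$ whose geometric special fiber contains a standard $SL_2$. Then $H$ carries no Levi-Civita connection.
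\end{proposition}

This applies to the full centralizer of $J$ and to its unitary, special unitary and quaternionic unitary subgroups. By contrast, the Chern connection of a hermitian metric preserves the centralizer of the standard complex structure \cite{BD}.

\subsection{The role of the hypotheses}
One might expect a connected group carrying a Levi-Civita connection to contain $SO(q)$ or be a torus. This is false.

\begin{example}
Let $n=m^2$ and index the basis by pairs $(a,b)$. Let all $q_i$ equal the permutation matrix $q$ of $(a,b)\mapsto(b,a)$. Let $H=(GL_m)^m$ be the block diagonal group, with blocks indexed by $a$. Every entry of $x^tqx$ is a monomial on $H$. So $\Phi_i=x^{(p)}$ is a Levi-Civita connection on $H$.
\end{example}

\begin{example}
Let all $q_i$ equal $q=\operatorname{diag}(1,-1,1,-1)$, and put $u=e_1+e_2$, $v=e_3+e_4$. The matrices $x(y,z)=1+y\,quv^t+z\,qvu^t$ form a group $H\simeq\mathbb G_a^2$. On it $x^{(p)}=x(y^p,z^p)$ and $x^tqx=q+(y+z)(uv^t+vu^t)$. Equations \eqref{M}, \eqref{T} hold for
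$$\Phi_1=\Phi_2=x(y^p,(y+z)^p-y^p),\qquad \Phi_3=\Phi_4=x((y+z)^p-z^p,z^p).$$
So a unipotent group can carry a connection whose members are not all equal.
\end{example}

Finally, the two restrictions on $p$ in Theorem \ref{buium} are necessary.

\begin{proposition}\label{bad}
Let $p$ be any prime and $q$ a symmetric matrix over $\cO$ with $\det q\neq0$. If some Frobenius lift on $\widehat{GL_n}$ extending $\phi$ satisfies \eqref{M} for $q$, then $p\nmid2\det q$.
\end{proposition}

\section{Proofs of the main results}

\subsection{Uniqueness and the classical groups}
We use Koszul's formula, as in \cite{LC}. Let $G_1,\dots,G_n$ be matrices over a $\mathbb Z[1/2]$-algebra with $G_ie_j=G_je_i$, and put $C_i=G_i+G_i^t$. Then $2(G_i)_{lj}=(C_i)_{jl}+(C_j)_{il}-(C_l)_{ij}$. In particular, for a symmetric matrix $C$ and a vector $\rho$,
\begin{equation}\label{K}
C_i=\rho_iC\ \text{ for all } i\quad\Longrightarrow\quad 2G_i=\rho_iC+(Ce_i)\wedge\rho .
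\end{equation}

Let $R$ be a flat $p$-adically complete $\cO$-algebra and $x\in GL_n(R)$. Then \eqref{M}, \eqref{T} have only one solution with $\Phi_i\equiv x^{(p)}$ mod $p$. Indeed, if two solutions differ by $p^rZ_i$ with $r\geq 1$, then \eqref{K} applies mod $p$ to $G_i=x^{(p)t}\phi(q_i)Z_i$ with $C=0$. Hence $Z_i\equiv0$ mod $p$.

This proves all the uniqueness assertions. It also shows that $H$ carries a connection exactly when the lifts of Theorem \ref{buium} preserve its ideal. We then call $H$ {\it horizontal}. Let $H'$ be obtained by applying $\phi$ to the equations of $H$. Horizontality means that
$$\Phi_i(x)\in H'(R)\quad\text{for all } i \text{ and all } x\in H(R),$$
for all $R$ as above. It is preserved by extension of the residue field.

For a conformal tuple put $s=x^tqx$ and $\kappa_i=d_i^p/\phi(d_i)$. The equations become
\begin{equation}\label{MT}
\Phi_i^t\phi(q)\Phi_i=\kappa_is^{(p)},\qquad
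\phi(d_i)(\Phi_i-x^{(p)})e_j=\phi(d_j)(\Phi_j-x^{(p)})e_i .
\end{equation}

\begin{lemma}\label{classical}
For a conformal tuple, $CO(q)$ is horizontal if and only if $\d q=0$. The group $SO(q)$ is horizontal if and only if $\d q=0$ and all $\d d_i=0$. The group $SL_n$ is never horizontal.
\end{lemma}

\begin{proof}
On $CO(q)$ the matrix $s$ is a multiple of $q$. So $\Phi_i$ is a similitude of $\phi(q)$ if and only if $q^{(p)}$ is proportional to $\phi(q)$. By our normalization this means $\d q=0$. In that case $\Phi_i$ lies in the identity component, since it does so mod $p$. On $SO(q)$ we have $s=q$, and one needs $\kappa_i=1$ in addition.

If $SL_n$ is horizontal then $\det(s^{(p)})$ is constant on $SL_n(\cO)$. We may assume $k$ algebraically closed. Then $s$ runs through all metrics of determinant $D=\det q$. Take $s=\left(\begin{smallmatrix}1&t\\t&t^2+D\end{smallmatrix}\right)\oplus1_{n-2}$. Then $\det(s^{(p)})=(t^2+D)^p-t^{2p}$, which is not constant.
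\end{proof}

\subsection{Differentiating the connection}\label{diff}
In this subsection and the next, $k$ is algebraically closed, the tuple is conformal, and $H$ is smooth and horizontal. We use the standard device of dividing the differential of a Frobenius lift by $p$.

Put $V=k^n$ and $\fh=\Lie\overline H$. Let $\fh_0\subset\fh$ be the reduction of the module of traceless elements of $\Lie H$. It is stable under conjugation by $\overline H$. Let $\rho$ be the reduction of $(d_1,\dots,d_n)^t$; we keep the letter $q$ for $\overline q$. For a space $U$ of vectors or matrices over $k$, let $U^{(p)}$ be its image under the entrywise Frobenius.

For $x\in H(k)$ and $h\in\fh$ put $\dot x=hx$, $\dot s=\dot x^tqx+x^tq\dot x$, and
$$\Theta=x^{(p)t}q^{(p)}(x^{(p-1)}\circ\dot x),\qquad C(x,h)=s^{(p-1)}\circ\dot s-\Theta-\Theta^t,$$
$$U_x=\{c\in k^n:\ s^{-1}(c\wedge\rho)\in\fh_0\}.$$
The space $U_x$ contains $\rho$.

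\begin{lemma}\label{key}
For every $z\in U_x^\perp$ and $h\in\fh$ we have:

1) $C(x,h)z^{(p)}\in k\rho^{(p)}$;

2) $(x^{(p-1)}\circ hx)z^{(p)}\in(\fh xz)^{(p)}$.
\end{lemma}

\begin{proof}
Lift $x$ and $h$ to $\cO$, and let $\varepsilon^2=0$. The differential of $\Phi_i$ is divisible by $p$, and $\Lie H'$ is saturated. Hence
$$\Phi_i(x+\varepsilon\dot x)=\Phi_i(x)(1+p\varepsilon h_i),\qquad h_i\in\Lie H'.$$
The first equation in \eqref{MT} gives $h_i^ts^{(p)}+s^{(p)}h_i=s^{(p-1)}\circ\dot s$. In particular the differences $h_i-h_j$ are traceless.

Now reduce mod $p$, so that $h_i\in\fh^{(p)}$ and $h_i-h_j\in\fh_0^{(p)}$. Put $G_i=\rho_i^p(s^{(p)}h_i-\Theta)$ and $C=C(x,h)$. The second equation in \eqref{MT} gives $G_ie_j=G_je_i$. Also $G_i+G_i^t=\rho_i^pC$. By \eqref{K},
\begin{equation}\label{G}
2G_i=\rho_i^pC+(Ce_i)\wedge\rho^{(p)}.
\end{equation}
For $w\in\rho^\perp$ we deduce
$$(Cw^{(p)})\wedge\rho^{(p)}=2s^{(p)}\sum_iw_i^p\rho_i^ph_i\in s^{(p)}\fh_0^{(p)},$$
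that is, $Cw^{(p)}\in U_x^{(p)}$. Since $C$ is symmetric, $Cz^{(p)}$ is orthogonal to all such $w^{(p)}$. This proves 1). By 1), \eqref{G} and $z\perp\rho$ we get $G_iz^{(p)}=0$. This says that $(x^{(p-1)}\circ\dot x)z^{(p)}=x^{(p)}h_iz^{(p)}$, and 2) follows because $x\fh=\fh x$.
\end{proof}

Entrywise powers depend on the position of $H$ relative to the basis. The next lemma extracts from $C$ a coefficient that does not.

\begin{lemma}\label{sl2}
Suppose $\overline H$ contains a standard $SL_2$. Let $\pi$ be the equivariant projection of $V$ onto the sum of the two-dimensional summands. Then $\pi z\in kq^{-1}\rho$ for all $z\in U_1^\perp$.
\end{lemma}

\begin{proof}
The element $\left(\begin{smallmatrix}t_1&t_2\\t_3&t_4\end{smallmatrix}\right)$ acts by $x=y_0+\sum_{l=1}^4 t_ly_l$, with constant matrices $y_l$. Here $y_1,y_4$ are the projections onto the weight spaces $1,-1$. So $\pi=y_1+y_4$ and $y_4^tq=qy_1$. Take $h=y_2$. Then $\dot x=t_3y_1+t_4y_2$, $s=q$ and $\dot s=0$. Thus $U_x=U_1$ and $C=-\Theta-\Theta^t$.

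Grade $k[SL_2]$ by the left and right weights of the diagonal torus, and put $\tau=t_2t_3$. The component containing $t_3t_4$ is $t_3t_4k[\tau]$. The monomials in it are
$$t_3t_4(t_1t_4)^i(t_2t_3)^j=t_3t_4(1+\tau)^i\tau^j.$$
We compute the coefficient of $t_3t_4\tau^{p-2}$ in $\Theta$.

The entries of $\Theta$ are combinations of monomials $m$ and $t_l^pm$ with $\deg m\leq p$. A monomial $m$ in our component has $i+j\leq(p-2)/2<p-2$, so it does not contribute. The only monomials $t_l^pm$ in the component are
$$t_4^p\cdot t_1^{p-1}t_3=t_3t_4(1+\tau)^{p-1},\qquad t_3^p\cdot t_2^{p-1}t_4=t_3t_4\tau^{p-1}.$$
Only the first contributes, with factor $p-1=-1$. It occurs in $\Theta$ with coefficient $(y_4^tqy_1)^{(p)}=(qy_1)^{(p)}$. So the coefficient of $t_3t_4\tau^{p-2}$ in $C$ is $(q\pi)^{(p)}$. Take this coefficient in Lemma \ref{key}, 1).
\end{proof}

\begin{lemma}\label{kahler}
Suppose $\overline H$ contains a standard $SL_2$. Then $V$ is not a direct sum of two totally $q$-isotropic subspaces $W,W'$ that are stable under this $SL_2$ and under $\fh_0\cap\so(q)$.
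\end{lemma}

\begin{proof}
Suppose it is. We may assume $\rho^tW\neq0$, so that $q^{-1}\rho\notin W$. For $c\in U_1$ the matrix $q^{-1}(c\wedge\rho)$ preserves $W$, so the form $c\wedge\rho$ vanishes on $W\times W$. Hence $W\cap\rho^\perp\subset U_1^\perp$. By Lemma \ref{sl2}, $\pi$ maps this hyperplane of $W$ into $W\cap kq^{-1}\rho=0$. The rank of $\pi$ on $W$ is even, so it is zero. Thus $SL_2$ acts trivially on $W$ and on $W'\simeq W^*$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complex}]
Extend the residue field and apply Lemma \ref{kahler} to the eigenspaces of $J$.
\end{proof}

\subsection{Irreducible groups}
We keep the assumptions of \S\ref{diff} and assume that $H$ is irreducible. Both fibers of $H$ then have a faithful absolutely irreducible representation. So $H$ is reductive, and it is split because $k$ is algebraically closed.

We use standard facts from \cite[II.2, II.3, II.8]{Jantzen}. The simple module $V$ has the same weights as $K^n$, so it is the Weyl module of its highest weight $\lambda$. Since $V$ is simple over $\fh$, Steinberg's tensor product theorem gives $\langle\lambda,\alpha^\vee\rangle<p$ for all simple roots $\alpha$. The orbit $X\subset\mathbb P(V)$ of the highest weight line is the quotient of $\overline H$ by a reduced parabolic subgroup. Let $Y\subset V\setminus\{0\}$ be the cone over $X$. It is smooth and spans $V$, and its tangent space at $u$ is $T_u=\fh u+ku$.

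The next proof is in the spirit of the results of \cite{BTLM,AWZ} that link Frobenius lifts on flag varieties to toric geometry. We do not use those results.

\begin{lemma}\label{nonflat}
We have $U_x\neq k\rho$ for every $x\in H(k)$.
\end{lemma}

\begin{proof}
Otherwise $U_x=k\rho$ on a dense open set. There Lemma \ref{key} holds for all $z\in\rho^\perp$.

{\it Step 1: diagonal vector fields.} As $\dim X\geq1$, there is $z\in Y\cap\rho^\perp$. For $h\in\fh$ we get
$$(x^{(p-1)}\circ hx)z^{(p)}\in T_{xz}^{(p)}.$$
By homogeneity and continuity this holds for every matrix $x$ in the closure of $k^\times H(k)$ with $xz\neq0$. That closure contains the projection onto the highest weight line, as a limit along a regular dominant cocharacter. Translating on both sides, and using irreducibility, we find $v$ with $v^tz\neq0$ such that the closure contains $uv^t$ for all $u\in Y$. Substituting $x=uv^t$ gives $u^{(p-1)}\circ hu\in T_u^{(p)}$. Hence $u^{(p-1)}\circ T_u\subset T_u^{(p)}$.

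For $u\in Y$ with non-zero coordinates put $L_u=u^{(-1)}\circ T_u$. We have shown that $L_u\subset L_u^{(p)}$. So $L_u$ is defined over $\mathbb F_p$, and it is independent of $u$ because $Y$ is irreducible. Let $\fd$ be the space of diagonal matrices with diagonal in $L_u$. It is defined over $\mathbb F_p$, has dimension $\dim X+1$, and consists of vector fields tangent to $Y$.

{\it Step 2: the basis is monomial.} Write $X=\prod X_\nu$ according to the simple factors of $\overline H$. By Demazure \cite{Demazure}, the connected automorphism group scheme $A_\nu$ of $X_\nu$ is a simple adjoint group. It is the adjoint group of the given factor, except for the pairs $(C_l,\omega_1)$, $(B_l,\omega_l)$, $(G_2,\omega_1)$, where it has type $A_{2l-1}$, $D_{l+1}$, $B_3$ respectively.

The map $\fd\to H^0(X,T_X)=\bigoplus\Lie A_\nu$ has the scalars as kernel. Its image is a toral subalgebra of dimension $\dim X$. Such a subalgebra lies in the Lie algebra of a maximal torus \cite[\S13]{Humphreys}. But $\dim X_\nu\geq\operatorname{rank}A_\nu$, with equality only for projective spaces. Therefore $X_\nu=\mathbb P(W_\nu)$, each simple factor acts through $SL(W_\nu)$ or $Sp(W_\nu)$, and
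$$V=\bigotimes_\nu\operatorname{Sym}^{a_\nu}W_\nu,\qquad 1\leq a_\nu<p.$$
Moreover, in suitable bases of the $W_\nu$, the space $\fd$ is the image of the diagonal matrices of $\bigoplus\mathfrak{gl}(W_\nu)$. The monomials in these bases have distinct $\fd$-weights. So they are the vectors $e_1,\dots,e_n$, up to scalars.

{\it Step 3: the contradiction.} Choose distinct basis vectors $w_\nu,w'_\nu$ of each $W_\nu$, non-orthogonal in the symplectic case. Let $e_j,e_l$ be the basis vectors proportional to $\bigotimes w_\nu^{a_\nu}$ and $\bigotimes(w'_\nu)^{a_\nu}$. The orbit map $\overline H\to X\times X$ of this pair is dominant and separable. Some maximal torus acts on $e_j,e_l$ by distinct characters $\chi_j,\chi_l$.

Lemma \ref{key}, 1) for $z=\rho_le_j-\rho_je_l$ gives the identity
$$\rho_l^{2p}C_{jj}-2\rho_j^p\rho_l^pC_{jl}+\rho_j^{2p}C_{ll}=0$$
on $\overline H\times\fh$. Right translation of $x$ by the torus multiplies the three terms by the distinct characters $\chi_j^{2p}$, $\chi_j^p\chi_l^p$, $\chi_l^{2p}$. So $C_{jl}=0$. For $u=xe_j$, $v=xe_l$ and $(\dot u,\dot v)=(hu,hv)$ this reads
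$$(u^tqv)^{p-1}(\dot u^tqv+u^tq\dot v)=(u^{(p-1)}\circ\dot u)^t(qv)^{(p)}+(v^{(p-1)}\circ\dot v)^t(qu)^{(p)}.$$
The same equation holds trivially for $(\dot u,\dot v)=(u,0)$ and $(0,v)$. By separability it holds for all tangent vectors to $Y\times Y$.

Take $(\dot u,\dot v)=(Du,0)$, with $D\in\fd$ non-scalar and defined over $\mathbb F_p$. For $f=u^tqv$ and $g=u^tDqv$ we get $f^{p-1}g=g^p$. So $g=cf$ on $Y\times Y$ for some $c\in\mathbb F_p$. Since $Y$ spans $V$, we get $D=c$, a contradiction.
\end{proof}

By Lemma \ref{nonflat}, $\fh$ contains matrices of rank $2$. This leaves few groups.

\begin{lemma}\label{list}
Let $n\geq3$. The derived group of $H$ is one of the following:

1) $SL_n$, $Sp_n$ or $SO_n$ in its natural representation;

2) $G_2$ with $n=7$, or $Spin_7$ with $n=8$;

3) a group $SL_2\otimes H_1$ acting on $V=k^2\otimes W$, with $\dim W\geq3$.

\noindent In case 2), a long root $SL_2$ acts by two natural summands and trivial ones.
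\end{lemma}

\begin{proof}
By Borel's fixed point theorem, a Borel subgroup stabilizes a line in $\fh$ spanned by a matrix of rank $\leq2$. If its weight were zero, this matrix would be fixed by the Borel subgroup, hence by $\overline H$, hence scalar. So it is a root vector $E_\theta$. The conjugate vector $E_{-\theta}$ has the same rank, so $[E_\theta,E_{-\theta}]$ has rank $\leq4$.

Call $\langle\mu,\theta^\vee\rangle$ the {\it level} of a weight $\mu$, and let $V_m$ be the sum of the weight spaces of level $m$. The commutator acts on $V_m$ by $m$. Since $p$ is odd, $\dim V_1+\dim V_2\leq2$. The theory of $SL_2$ in characteristic zero gives $\dim V_{m+2}\leq\dim V_m$ for $m\geq0$. Hence
\begin{equation}\label{levels}
\dim V_m+\dim V_{m+1}\leq2\qquad(m\geq1).
\end{equation}

Write $V=V'\otimes V''$, where $V'$ is a module for the simple factor containing $\theta$ and $V''$ for the other factors. Then $\dim V''\leq2$. If $\dim V''=2$ we obtain $SO_4$ or case 3). So assume the derived group is simple. In type $A_1$ we have $V=\operatorname{Sym}^r(k^2)$ with $r<p$, and $E_\theta$ has rank $r$. This gives $SO_3$.

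Let the rank be at least $2$. The vector $E_\theta$ commutes with all positive root vectors. Outside type $G_2$ the structure constants are $\pm1,\pm2$, so $\theta$ is the highest root. In type $G_2$ all short roots are weights of $V$; if $\theta$ were short, three of them would have level $1$ or $2$. So in all cases we may take $\theta$ to be the highest root.

Write $\theta=\beta+\gamma$, with distinct positive roots $\beta,\gamma$ of level $1$ and $(\lambda,\beta)>0$. Let $r$ be the level of $\lambda$, and suppose $r\geq2$. By \eqref{levels}, $\lambda$ and $\lambda-\beta$ are the only weights of levels $r$ and $r-1$. So $(\lambda,\gamma)=0$, whence $\langle\lambda,\beta^\vee\rangle\geq r$. If $r\geq3$, the weights $\lambda-\beta$, $\lambda-2\beta$, $\lambda-\theta$ violate \eqref{levels}. If $r=2$, the action of $[E_\theta,E_{-\theta}]$ on $V_{-2},V_1,V_2$ shows that $E_\theta$ is non-zero on each of $V_{-2},V_{-1},V_0$, so it has rank at least $3$. Therefore $r=1$.

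Thus $\lambda$ is a fundamental weight of level $1$, and $\dim V_1$ is its Dynkin index \cite{Dynkin}. The values are:
\begin{itemize}
\item $\binom{l-1}{j-1}$ for $(A_l,\omega_j)$, and $\binom{2l-2}{j-1}-\binom{2l-2}{j-3}$ for $(C_l,\omega_j)$;
\item $2$ for the vector representations of $B_l$ and $D_l$;
\item $2^{l-2}$ and $2^{l-3}$ for the spin and half-spin representations of $B_l$ and $D_l$;
\item $2,6,6,12$ for $G_2,F_4,E_6,E_7$.
\end{itemize}
Type $E_8$ has no dominant weight of level $1$. The condition $\dim V_1\leq2$ leaves cases 1) and 2), after the usual identifications in low rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Sufficiency follows from Theorem \ref{buium} and Lemma \ref{classical}. Conversely let $H$ be horizontal; we may assume $k$ algebraically closed. If the derived group is $SL_n$, as it is for $n=2$, then $H=GL_n$ by Lemma \ref{classical}. We go through the other cases of Lemma \ref{list}.

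The set $\Xi=\{(x^t)^{-1}\rho: x\in H(k)\}$ is irreducible and spans $k^n$. By Lemma \ref{nonflat} and conjugation by $x$,
\begin{equation}\label{R}
\text{for each }\xi\in\Xi\text{ there is }\eta\notin k\xi\text{ with } h:=q^{-1}(\eta\wedge\xi)\in\fh_0 .
\end{equation}

{\it Tensor products.} View $\xi,\eta,\rho$ as elements of $V^*=(k^2)^*\otimes W^*$ and $q$ as a map $V\to V^*$. An element $a\otimes1+1\otimes a'$ of $\fh$ with $a$ non-scalar has rank at least $\dim W\geq3$. So $h=1\otimes(y\otimes\beta)$ with $y\in W$, $\beta\in W^*$. The alternating form $qh=\eta\wedge\xi$ has radical $k^2\otimes\ker\beta$. It is therefore a multiple of $\omega\otimes(\beta\otimes\beta)$, where $\omega$ is the symplectic form of $k^2$.

It follows that $\xi,\eta$ span $(k^2)^*\otimes\beta$, and that on this subspace $q^{-1}$ is a multiple of the $SL_2$-equivariant map $\omega u\otimes\beta\mapsto u\otimes y$. These subspaces span $V^*$, so $SL_2\otimes1$ preserves $q$. It is standard, with $\pi=1$. Taking $\xi=\rho$, which determines the line $k\beta$, we also see that $\dim U_1=2$. Lemma \ref{sl2} now gives $n-2\leq1$, which is false.

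{\it The invariant form.} In the remaining cases $H$ preserves up to scalars a bilinear form $b=\pm b^t$. Scale $b$ to be integral and non-zero mod $p$. Then $b\in GL_n(\cO)$ by irreducibility, and $\fh_0$ annihilates $\overline b$. Put $P=\overline bq^{-1}$. For $h$ as in \eqref{R}, the matrix $\overline bh=P(\eta\wedge\xi)$ is antisymmetric if $b$ is symmetric, and symmetric otherwise. Comparing its image with that of its transpose shows that $P$ preserves the plane spanned by $\xi,\eta$. On this plane $P$ is scalar in the first case and traceless in the second. So every $\xi\in\Xi$ is an eigenvector of $P$, respectively of $P^2$. Hence $P$, respectively $P^2$, is scalar.

{\it The symplectic group.} Here $J=q^{-1}\overline b$ has scalar square. On each eigenspace of $J$ the symmetric form $q$ and the alternating form $\overline b$ are proportional, so both vanish. The two eigenspaces $W,W'$ thus have dimension $n/2\geq2$. They are stable under $\fh_0\cap\so(q)$, which commutes with $J$. The group $GL(W)$, acting on $W'\simeq W^*$ by duality, preserves $q$ and $\overline b$. It lies in $\overline H$ and contains a standard $SL_2$. This contradicts Lemma \ref{kahler}.

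{\it The groups $G_2$ and $Spin_7$.} Here $q$ is proportional to $\overline b$, so the long root subgroups $SL_2$ are standard. If $U_1=k^n$, then $\fh_0$ contains $q^{-1}(k^n\wedge\xi)$ for all $\xi\in\Xi$, hence all of $\so(q)$. This is false, so there is $0\neq z\in U_1^\perp$. Apply Lemma \ref{sl2} to all conjugates of one long root subgroup. We get $\pi gz\in k\,gq^{-1}\rho$ for all $g\in H(k)$, where $\pi$ has rank $4<n$. But for general $g$ irreducibility gives $\pi gz\neq0$ and $gq^{-1}\rho\notin\pi V$, a contradiction.

{\it The orthogonal group.} Here $H$ is $SO(b)$ or $CO(b)$, and $q$ is proportional to $b$ mod $p$. Suppose they are not proportional over $\cO$. After rescaling $b$ we have $q=b+p^ru$, with $r\geq1$ and $\overline u\notin k\overline b$. For $x\in SO(b)(\cO)$ we have $s^{(p)}\equiv b^{(p)}$ mod $p^{r+1}$, and $\Phi_1(x)$ multiplies $\phi(b)$ by a scalar $\mu(x)$. So \eqref{MT} gives
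$$\mu(x)\phi(b)+p^r(x^tux)^{(p)}\equiv\kappa_1b^{(p)}\quad\text{mod } p^{r+1}.$$
Comparing with $x=1$, we find $x^t\overline ux-\overline u\in k\overline b$ for all $x\in SO(b)(k)$. The coefficient is a homomorphism from this perfect group to $k$, so it vanishes. Thus $\overline u$ is invariant, and $\overline u\in k\overline b$ by Schur's lemma. This contradiction shows that $H$ is $SO(q)$ or $CO(q)$. Lemma \ref{classical} finishes the proof.
\end{proof}

\subsection{Scalar and definite metrics}
We drop the assumptions of \S\ref{diff}. For $v,w\perp c$ one has
$$[v\wedge c,w\wedge c]=-(c^tc)\,v\wedge w.$$
So over a field the matrices $e_i\wedge c$ generate $\so_n$ whenever $c^tc\neq0$. Also, if $\Lambda\in H'(\cO)$ and $\Lambda\equiv1$ mod $p$, then $\log\Lambda\in\Lie H'_K$. This follows by differentiating $m\mapsto\Lambda^m$, $m\in\mathbb Z_p$.

\begin{proof}[Proof of Theorem \ref{scalar}]
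The group $CO_n$ is horizontal by Lemma \ref{classical}. Let $H$ be horizontal and put $\Lambda_i=\Phi_i(1)\in H'(\cO)$. These matrices form the unique solution congruent to $1$ of
$$\Lambda_i^t\Lambda_i=\kappa,\qquad(\Lambda_i-1)e_j=(\Lambda_j-1)e_i,$$
where $\kappa=d^p/\phi(d)\neq1$. By uniqueness, $\sigma\Lambda_i\sigma^{-1}=\Lambda_{\sigma(i)}$ for every permutation $\sigma$. An antisymmetric matrix commuting with the permutations that fix $i$ is a multiple of $e_i\wedge\be$. Hence
$$\log\Lambda_i=\tfrac12\log\kappa+a\,e_i\wedge\be,$$
with $a$ independent of $i$. If $a=0$, the $\Lambda_i$ are scalars different from $1$, which violates the second equation. The sum of the logarithms is a non-zero scalar. So $\Lie H'_K$ contains the scalars and all $e_i\wedge\be$, hence $\Lie CO_n$. Therefore $H'$, and so $H$, contains $CO_n$.
\end{proof}

The next lemma replaces a smoothness assumption. Its use of commutants is a variant of Larsen's alternative \cite{Katz}.

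\begin{lemma}\label{larsen}
Let $F,\cO$ be as in Theorem \ref{definite}, let $n\geq3$, and let $\fk\subset\so_n(F)$ be a Lie subalgebra. Suppose the reduction of $\fk_K\cap\so_n(\cO)$ contains $k^n\wedge c$ for some non-zero $c\in k^n$. Then $\fk=\so_n(F)$.
\end{lemma}

\begin{proof}
If $c^tc\neq0$ the reduction is $\so_n$, and we are done. Let $c^tc=0$, and work over an algebraic closure of $k$. Choose an isotropic $c'$ with $c^tc'=1$. Put $N=\{c,c'\}^\perp$ and $h=c\wedge c'$. The eigenspaces of $\operatorname{ad}h$ on $\so_n$, for the eigenvalues $1,0,-1$, are $N\wedge c$, $\langle h\rangle\oplus\bigwedge^2N$ and $N\wedge c'$. For $v,w\in N$,
\begin{equation}\label{br}
[v\wedge c,w\wedge c']=-v\wedge w-(v^tw)h.
\end{equation}

Let $\Pi$ be an endomorphism of $\so_n$ commuting with $\operatorname{ad}(k^n\wedge c)$. It preserves the three eigenspaces, so $\Pi(w\wedge c')=Aw\wedge c'$ for some $A\in\operatorname{End}N$. By \eqref{br},
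$$(v^tv)\,\Pi h=v\wedge Av+(v^tAv)h.$$
If $\Pi h=0$, then $A$ kills every non-isotropic $v$, so $A=0$. Then $\Pi=0$, by \eqref{br} and $v\wedge c=[h,v\wedge c]$. Thus $\Pi$ is determined by $\Pi h$. If the component of $\Pi h$ in $\bigwedge^2N$ is non-zero, it has rank $2$ and its image contains every non-isotropic $v\in N$. This forces $n=4$. So the commutant has dimension at most $1$ for $n\neq4$ and at most $2$ for $n=4$.

By reduction of saturated lattices, the same bounds hold for the commutant of $\operatorname{ad}\fk$ on $\so_n(F)$. It therefore equals the commutant of $\operatorname{ad}\so_n$. The trace form is definite, and the orthogonal projection onto $\fk$ lies in this commutant. So $\fk$ is an ideal. A proper ideal centralizes a complementary ideal of dimension at least $3$, which would make the commutant too large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{definite}]
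The map $\phi$ restricts to an automorphism of $F$ of finite order. So $a\in F\cap\cO$ satisfies $\d a=0$ exactly when $a\in\{0,\pm1\}$. Sufficiency follows from Theorem \ref{buium} and Lemma \ref{classical}; on a diagonal torus take $\Phi_i=x^p$.

Let $H$ be horizontal. If $H\subset CO(q_i)$, then \eqref{M} at $x=1$ shows that $q_i^{(p)}$ is proportional to $\phi(q_i)$. Dividing $q_i$ by a unit entry gives a definite matrix with entries in $\{0,\pm1\}$, which must be $\pm1_n$. So under either hypothesis $q_i=d_i\cdot1_n$, with $d_i>0$.

Let $\fh$ and $\fh'=\phi(\fh)$ now denote the Lie algebras over $F$ of $H$ and $H'$. We claim that either $\fh\supset\so_n$, or all $d_i=1$ and $\fh$ is diagonal. This suffices. Indeed the traceless symmetric matrices form an irreducible $\so_n$-module over $\mathbb R$. So in the first case $H$ is $SO_n$, $CO_n$, $SL_n$ or $GL_n$, and Lemma \ref{classical} applies.

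{\it Case 1: all $d_i=1$.} By uniqueness $\Phi_i(1)=1$. For $h\in\fh$, substitute $x=\exp(th)$ into the Taylor expansion of $\Phi_i$ at $1$. This gives points of $H'(K[[t]])$. Put $\Lambda_i=(x^{(p)})^{-1}\Phi_i$. Off-diagonal entries of $x$ and $x^tx$ are divisible by $t$, and $p\geq3$. Hence
$$(x^tx)^{(p)}-x^{(p)t}x^{(p)}\equiv pt^2\Gamma\quad\text{mod } t^3,$$
where $\Gamma$ is diagonal with $\Gamma_{jj}=\sum_{a\neq j}h_{aj}^2$. Apply \eqref{K} to the coefficients of $t$, and then of $t^2$, in the $\Lambda_i$. We obtain
$$\Lambda_i\equiv1+\tfrac p2t^2\bigl(\Gamma+(\Gamma e_i)\wedge\be\bigr)\quad\text{mod } t^3.$$
Since $\Lambda_j^{-1}\Lambda_i=\Phi_j^{-1}\Phi_i$ is a point of $H'$, it follows that
\begin{equation}\label{gamma}
(\Gamma w)\wedge\be\in\fh'\quad\text{for all } w\in\be^\perp.
\end{equation}
Note that $\Gamma w\in F\be$ forces $w^t\Gamma w=0$.

Suppose some $h\in\fh$ is not diagonal. Then $\Gamma\geq0$ is non-zero, so $w^t\Gamma w>0$ for some $w=e_i-e_j$. By \eqref{gamma}, after applying $\phi^{-1}$, the algebra $\fh$ contains $c\wedge\be$ for some $c\notin F\be$. Repeat the argument with $h=c\wedge\be$, whose entries are $c_a-c_j$. Now $\Gamma$ is positive definite, so $\Gamma\be^\perp\oplus F\be=F^n$. By \eqref{gamma}, $\fh'$ contains $F^n\wedge\be$, hence $\so_n$. The same then holds for $\fh$.

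{\it Case 2: some $d_i\neq1$.} Then some $\kappa_i\neq1$, so the matrices $\Lambda_i=\Phi_i(1)$ are not all $1$. Let $r\geq1$ be maximal with all $\Lambda_i\equiv1$ mod $p^r$. Let $G_i$ be the reduction of $\phi(d_i)(\Lambda_i-1)/p^r$. By \eqref{MT}, $G_ie_j=G_je_i$ and $G_i+G_i^t$ is a scalar $c_i$. By \eqref{K} we get $2G_i=c_i+e_i\wedge c$, and $c\neq0$ by the choice of $r$.

Put $\mathfrak g=\fh'\cap\Lie CO_n$. The matrix $G_i$ is also the reduction of $\phi(d_i)p^{-r}\log\Lambda_i\in\mathfrak g_K$. For $n\geq3$, Lemma \ref{larsen} shows that taking antisymmetric parts maps $\mathfrak g$ onto $\so_n$. So $[\mathfrak g,\mathfrak g]=\so_n$. For $n=2$, the algebra $\mathfrak g$ contains a non-scalar matrix. Since $\sqrt{-1}\notin F$, the connected $F$-subgroups of $CO_2$ are $1$, $\mathbb G_m$, $SO_2$ and $CO_2$. So again $\mathfrak g\supset\so_2$. This proves the claim.
\end{proof}

\subsection{Bad primes}
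\begin{proof}[Proof of Proposition \ref{bad}]
By the Jordan splitting there is $x\in GL_n(\cO)$ such that $x^tqx$ is block diagonal, each block being a power of $p$ times an invertible matrix. Let $v$ be the valuation of $\det q$. At this point the determinants of the two sides of \eqref{M} have valuations $v$ and $pv$. So $v=0$.

Suppose $p=2$, write $q=(q_{jl})$, and let $a$ be the first column of the generic matrix $x$. The $(1,1)$ entry of \eqref{M} gives
$$a^{(2)t}\phi(q)a^{(2)}\equiv\Bigl(\sum_jq_{jj}a_j^2\Bigr)^2\quad\text{mod }4.$$
The coefficients of $a_j^2a_l^2$ give $q_{jl}^2\equiv q_{jj}q_{ll}$ mod $2$. Thus $\overline q$ has rank at most $1$, which contradicts $v=0$ and $n\geq2$.
\end{proof}

\section{Appendix: comparison with classical holonomy}
The classical Levi-Civita connection restricts to a principal subbundle with group $H$ exactly when $H$ contains a conjugate of the holonomy group. For a simply connected, irreducible Riemannian manifold that is not locally symmetric, Berger's theorem \cite{Berger} and its later refinements leave the holonomy groups
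$$SO(n),\quad U(m),\quad SU(m),\quad Sp(m),\quad Sp(m)\cdot Sp(1),\quad G_2,\quad Spin(7),$$
with $m\geq2$. For conformal tuples, Proposition \ref{complex} excludes the arithmetic counterparts of $U(m)$, $SU(m)$ and $Sp(m)$, and Theorem \ref{irr} excludes the last three. For definite metrics Theorem \ref{definite} excludes every connected group over $F$ strictly between $1$ and $SO(q)$, including the groups that arise classically from products and symmetric spaces.

The groups $CO(q)$ and $GL_n$ play a new role in arithmetic. Equation \eqref{M} carries orthonormal frames to orthonormal frames, but it preserves the subgroup $SO(q)$ only if the Fermat quotients of the metrics vanish.

\begin{thebibliography}{99}
\bibitem{AWZ} P. Achinger, J. Witaszek, M. Zdanowicz, {\it Global Frobenius liftability I}, J. Eur. Math. Soc. 23 (2021), 2601--2648.
\bibitem{Berger} M. Berger, {\it Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France 83 (1955), 279--330.
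\bibitem{BTLM} A. Buch, J. F. Thomsen, N. Lauritzen, V. Mehta, {\it The Frobenius morphism on a toric variety}, T\^ohoku Math. J. 49 (1997), 355--366.
\bibitem{foundations} A. Buium, {\it Foundations of Arithmetic Differential Geometry}, Math. Surveys Monogr. 222, AMS, 2017.
\bibitem{LC} A. Buium, {\it Arithmetic Levi-Civita connection}, arXiv:1708.02567.
\bibitem{BD} A. Buium, T. Dupuy, {\it Arithmetic differential equations on $GL_n$, II: arithmetic Lie theory}, arXiv:1308.0744.
\bibitem{BM1} A. Buium, L. E. Miller, {\it Arithmetic differential geometry in the arithmetic PDE setting, I: connections}, arXiv:2202.02400.
\bibitem{BM2} A. Buium, L. E. Miller, {\it Arithmetic differential geometry in the arithmetic PDE setting, II: curvature and cohomology}, arXiv:2212.02697.
\bibitem{Demazure} M. Demazure, {\it Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.
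\bibitem{Dynkin} E. B. Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}, Mat. Sb. 30 (1952), 349--462.
\bibitem{Humphreys} J. E. Humphreys, {\it Algebraic Groups and Modular Lie Algebras}, Mem. Amer. Math. Soc. 71, 1967.
\bibitem{Jantzen} J. C. Jantzen, {\it Representations of Algebraic Groups}, 2nd ed., AMS, 2003.
\bibitem{Katz} N. M. Katz, {\it Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in: Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004.
\end{thebibliography}
\end{document}
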